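\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\shape}[1]{\mathcal{S}(#1)}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Bi-Lipschitz continuity of the asymptotic shape]{Bi-Lipschitz continuity of the asymptotic shape of the supercritical contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 82B43}

\begin{abstract}
We show that the asymptotic shape of the contact process on $\Zd$, $d\ge1$, is a bi-Lipschitz function of the infection parameter $\lambda$ on every closed half-line of supercritical parameters. Once divided by $\lambda$, the shape is bi-Lipschitz in $1/\lambda$, and its distance to the shape of Richardson's model is of exact order $1/\lambda$.
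\end{abstract}

\maketitle

\section{Introduction}

In the contact process on $\Zd$ with parameter $\lambda>0$, each infected site recovers at rate $1$ and passes the infection to each of its neighbors at rate $\lambda$. An infection started from the origin has a positive probability of surviving forever exactly when $\lambda$ exceeds a critical value $\lambda_c=\lambda_c(\Zd)$.

When it survives, the infection obeys a shape theorem. This was proved by Durrett and Griffeath~\cite{DG} for large $\lambda$, and extended to all $\lambda>\lambda_c$ by the work of Bezuidenhout and Grimmett~\cite{BG90} and Durrett~\cite{D91}. There is a norm $\mu_\lambda$ on $\Rd$, with unit ball $\shape{\lambda}$, such that the set $H_t$ of sites infected before time $t$ satisfies
$$(1-\epsilon)t\shape{\lambda}\subset H_t+[0,1]^d\subset(1+\epsilon)t\shape{\lambda}$$
for every $\epsilon\in(0,1)$ and all large $t$, almost surely on the event of survival.

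Garet, Marchand and Th\'eret~\cite{GMT} proved that $\lambda\mapsto\shape{\lambda}$ is continuous on $(\lambda_c,+\infty)$. Their argument gives no modulus of continuity, and to our knowledge none has been obtained since for $d\ge2$. In this note we determine the exact modulus.

\begin{theorem}\label{thm:shape}
Let $d\ge1$ and $\lambda_0>\lambda_c$. There exists $C=C(d,\lambda_0)<+\infty$ such that, for $\lambda_0\le\lambda\le\lambda'<+\infty$,
$$\shape{\lambda}+(\lambda'-\lambda)[-1,1]^d\;\subset\;\shape{\lambda'}\;\subset\;\shape{\lambda}+C(\lambda'-\lambda)[-1,1]^d .$$
\end{theorem}

In terms of the Hausdorff distance $d_H$ associated with $\|\cdot\|_\infty$, this gives
$$\forall\lambda,\lambda'\ge\lambda_0\qquad|\lambda'-\lambda|\le d_H(\shape{\lambda'},\shape{\lambda})\le C|\lambda'-\lambda| .$$
The first inclusion does not involve $\lambda_0$, so it also shows that $\shape{\lambda}$ contains the cube $(\lambda-\lambda_c)[-1,1]^d$ for every $\lambda>\lambda_c$.

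For large $\lambda$, most of the growth of the shape is due to a change of time scale. Our second result removes this effect and includes the endpoint $\lambda'=+\infty$. At this endpoint, we read $1/\lambda'$ as $0$, and $\lambda'\mu_{\lambda'}$ as the norm governing Richardson's model, in which infections occur at rate $1$ and there is no recovery.

\begin{theorem}\label{thm:norm}
Let $d\ge1$ and $\lambda_0>\lambda_c$, and set $c=\frac12(12d)^{-3}$. There exists $C=C(d,\lambda_0)<+\infty$ such that, for $\lambda_0\le\lambda\le\lambda'\le+\infty$ and $x\in\Rd$,
$$c\Big(\frac1\lambda-\frac1{\lambda'}\Big)\|x\|_1\;\le\;\lambda\mu_\lambda(x)-\lambda'\mu_{\lambda'}(x)\;\le\;C\Big(\frac1\lambda-\frac1{\lambda'}\Big)\|x\|_1 .$$
\end{theorem}

In particular, $\shape{\lambda}/\lambda$ converges to the shape of Richardson's model as $\lambda\to+\infty$, and the distance between them is of exact order $1/\lambda$.

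The same questions have been studied for other growth models. Continuity of the time constant is due to Cox and Kesten~\cite{CK} in first-passage percolation, and to Garet, Marchand, Procaccia and Th\'eret~\cite{GMPT} when passage times may be infinite. For the chemical distance in supercritical percolation, Dembin~\cite{Dem} obtained a quantitative version, and Cerf and Dembin~\cite{CD} proved Lipschitz continuity. Lipschitz estimates are now also known for generalized first-passage percolation~\cite{CNN}, for the frog model~\cite{CKN} and for continuum percolation~\cite{DuGo}.

In percolation, the usual method is to take a geodesic and to bypass the edges destroyed by the change of parameter. This does not transfer to the contact process. A bypass causes a delay, and the rest of an infection path is of no use to an infection that arrives late.

We therefore do not follow paths. By self-duality, the effect of a change in the recovery rate can be expressed through two independent contact processes, run for times $a$ and $b$, that have exactly one site in common. We integrate over both $a$ and $b$, along the lines on which $a-b$ is constant. Along such a line, both processes move forward in time. Each time they touch, they have a fixed positive probability of soon sharing at least two sites forever. So each line makes a bounded contribution, and this is the Lipschitz estimate.

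When $d=1$, we have $\shape{\lambda}=[-\alpha(\lambda),\alpha(\lambda)]$, where $\alpha$ is the edge speed. The first inclusion of Theorem~\ref{thm:shape} is then Durrett's inequality $\alpha(\lambda')\ge\alpha(\lambda)+\lambda'-\lambda$, see~\cite{D80}. Since $\alpha(\lambda)\le\lambda$, the constant $1$ in front of $\lambda'-\lambda$ cannot be increased. Moreover $\alpha(\lambda)\to0$ as $\lambda\downarrow\lambda_c$, see~\cite[Chapter~VI]{L85}, so the constant $C$ of Theorem~\ref{thm:norm} has to depend on $\lambda_0$. For $d\ge2$, we do not decide whether $\shape{\lambda}$ shrinks to a point as $\lambda\downarrow\lambda_c$. We also leave open whether $\lambda\mapsto\mu_\lambda(x)$, which is differentiable almost everywhere, is differentiable everywhere.

Section~2 recalls the results we need and gives the formula that compares two contact processes. The upper bounds of both theorems are proved in Section~3, and the lower bounds in Section~4.

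\section{Notation and known results}

We write $y\sim z$ if $y,z\in\Zd$ and $\|y-z\|_1=1$, and we denote by $(e_i)$ the canonical basis.

\subsection{Graphical construction}

It will be convenient to let both the infection rate $\lambda>0$ and the recovery rate $\delta\ge0$ vary. Following Harris~\cite{H78}, we attach independent Poisson processes of marks on $\R_+$ to the edges, with intensity $\lambda$, and to the sites, with intensity $\delta$. An open path moves forward in time, may cross an edge at the time of one of its marks, and meets no mark on a site. For $A\subset\Zd$, let $\xi_t^A$ be the set of sites $y$ such that an open path joins $A\times\{0\}$ to $(y,t)$. This is the contact process with rates $(\lambda,\delta)$ started from $A$. Its generator is
$$\mathcal L_{\lambda,\delta}f(A)=\lambda\sum_{y\in A}\sum_{z\sim y}\big(f(A\cup\{z\})-f(A)\big)+\delta\sum_{y\in A}\big(f(A\setminus\{y\})-f(A)\big).$$
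We write $\xi^x$ for $\xi^{\{x\}}$, and we set
$$\tau^A=\inf\{t\ge0:\ \xi^A_t=\varnothing\},\qquad G_{\lambda,\delta}(x,t)=\P(x\in\xi_t^0).$$

We use the following standard facts, for which we refer to~\cite{L99}. The process is stochastically increasing in $A$ and $\lambda$, and decreasing in $\delta$. Increasing events are positively correlated (Harris' inequality). The process is self-dual:
\begin{equation}\label{eq:dual}
\P(\xi_t^A\cap B\ne\varnothing)=\P(\xi_t^B\cap A\ne\varnothing).
\end{equation}
If $A$ is finite, $\xi^A$ is a non-explosive jump process, which we take right-continuous, and $\sup_{s\le t}|\xi_s^A|$ is integrable. Finally, $\lambda_c\ge1/(2d)$.

\subsection{Classical estimates and shape theorem}

We call the rates $(\lambda,\delta)$ supercritical if $\lambda>\delta\lambda_c$.

\begin{prop}\label{prop:known}
Let $(\lambda,\delta)$ be supercritical.
\begin{itemize}
\item There exists $\gamma>0$ such that, for every finite $A\subset\Zd$,
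\begin{equation}\label{eq:ext}
\P(\tau^A<+\infty)\le e^{-\gamma|A|}.
\end{equation}
\item There exists a norm $\mu_{\lambda,\delta}$ on $\Rd$, with unit ball $\mathcal S$, such that for every $\epsilon\in(0,1)$, almost surely on $\{\tau^0=+\infty\}$, for all large $t$,
\begin{equation}\label{eq:shape}
\xi_t^{\Zd}\cap(1-\epsilon)t\mathcal S\;\subset\;\xi_t^0\;\subset\;(1+\epsilon)t\mathcal S .
\end{equation}
Moreover $\mu_{\lambda,1}=\mu_\lambda$.
\end{itemize}
\end{prop}

For $\delta>0$, a change of time scale reduces these statements to the case $\delta=1$. Then~\eqref{eq:ext} is in Liggett~\cite[Part~I, Theorem~2.30]{L99}, and~\eqref{eq:shape} is the shape theorem for the coupled zone, see Garet and Marchand~\cite[Theorem~3]{GM}. For $\delta=0$, \eqref{eq:ext} is trivial and~\eqref{eq:shape} is the shape theorem for Richardson's model~\cite{R,CoDu}.

For $0\le\delta<1/\lambda_c$ we set $\nu_\delta=\mu_{1,\delta}$. Thus $\nu_0$ is the norm of Richardson's model, and by the same change of time scale,
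\begin{equation}\label{eq:scale}
\nu_{1/\lambda}=\lambda\mu_\lambda .
\end{equation}

The norm can be read from the function $G_{\lambda,\delta}$, so we will not need to condition on survival.

\begin{lemma}\label{lem:read}
Let $(\lambda,\delta)$ be supercritical. Let $x_n\in\Zd$ and $t_n\ge0$ satisfy $x_n/n\to x\in\Rd$ and $t_n/n\to t\in(0,+\infty)$.
\begin{itemize}
\item If $t<\mu_{\lambda,\delta}(x)$, then $G_{\lambda,\delta}(x_n,t_n)\to0$.
\item If $t>\mu_{\lambda,\delta}(x)$, then $\liminf_n G_{\lambda,\delta}(x_n,t_n)\ge\P(\tau^0=+\infty)^2>0$.
\end{itemize}
\end{lemma}

\begin{proof}
In the first case, there is $\epsilon>0$ such that $x_n\notin(1+\epsilon)t_n\mathcal S$ for large $n$. By~\eqref{eq:shape}, almost surely $x_n\notin\xi^0_{t_n}$ for large $n$, whether or not the process survives.

In the second case, there is $\epsilon>0$ such that $x_n\in(1-\epsilon)t_n\mathcal S$ for large $n$. Using successively~\eqref{eq:shape}, Harris' inequality and~\eqref{eq:dual}, we get
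\begin{align*}
G_{\lambda,\delta}(x_n,t_n)&\ge\P\big(\tau^0=+\infty,\ x_n\in\xi^{\Zd}_{t_n}\big)-o(1)\\
&\ge\P(\tau^0=+\infty)\,\P(\tau^0>t_n)-o(1).\qedhere
\end{align*}
\end{proof}

\begin{coro}\label{cor:rough}
For $0\le\delta\le\delta'<1/\lambda_c$ and $x\in\Rd$,
$$\frac{\|x\|_1}{6d}\le\nu_\delta(x)\le\nu_{\delta'}(x)\le\nu_{\delta'}(e_1)\|x\|_1 .$$
\end{coro}

\begin{proof}
The last inequality follows from the triangle inequality and the symmetries of $\Zd$. The second one follows from Lemma~\ref{lem:read}, because $G_{1,\delta}\ge G_{1,\delta'}$.

For the first one, let $y\in\Zd$ with $\|y\|_1=k\ge1$. If $y\in\xi_t^0$, then the edges of some self-avoiding path of length $k$ from the origin carry marks at increasing times in $[0,t]$. Hence $G_{1,\delta}(y,t)\le(2dt)^k/k!$, which is at most $(e/3)^k$ for $t=k/(6d)$. We conclude with Lemma~\ref{lem:read}.
\end{proof}

\subsection{Interpolation between two contact processes}

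For finite sets $A,B\subset\Zd$, define
\begin{gather*}
\phi(A,B)=\1_{\{A\cap B\ne\varnothing\}},\qquad I(A,B)=\1_{\{|A\cap B|=1\}},\\
N(A,B)=\1_{\{A\cap B=\varnothing\}}\,\big|\{(y,z)\in A\times B:\ y\sim z\}\big| .
\end{gather*}
The next lemma comes from the usual generator proof of self-duality, applied to two processes whose rates differ. Its infinitesimal version~\eqref{eq:russo} is a form of Russo's formula. Such formulas appear in Bezuidenhout and Grimmett~\cite{BG91} and, in terms of a process and its dual meeting at a single site, in Sturm and Swart~\cite{SS}.

\begin{lemma}\label{lem:interp}
Let $x\in\Zd$. Let $\xi$ and $\eta$ be independent contact processes, started from $\{0\}$ and $\{x\}$, with respective rates $(\lambda,\delta)$ and $(\lambda',\delta')$. For every $t\ge0$,
\begin{multline}\label{eq:interp}
G_{\lambda,\delta}(x,t)-G_{\lambda',\delta'}(x,t)\\
=\int_0^t\E\big[(\lambda-\lambda')N(\xi_s,\eta_{t-s})+(\delta'-\delta)I(\xi_s,\eta_{t-s})\big]\,ds .
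\end{multline}
If $(\lambda',\delta')=(\lambda,\delta)$, then
\begin{equation}\label{eq:meet}
\forall a,b\ge0\qquad\E\,\phi(\xi_a,\eta_b)=G_{\lambda,\delta}(x,a+b),
\end{equation}
and, with a one-sided derivative at $\delta=0$,
\begin{equation}\label{eq:russo}
\begin{aligned}
\partial_\lambda G_{\lambda,\delta}(x,t)&=\int_0^t\E\,N(\xi_s,\eta_{t-s})\,ds,\\
-\partial_\delta G_{\lambda,\delta}(x,t)&=\int_0^t\E\,I(\xi_s,\eta_{t-s})\,ds .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For a fixed finite set $B$, the definition of the generator gives
$$\mathcal L_{\lambda,\delta}\,\phi(\cdot,B)(A)=\lambda N(A,B)-\delta I(A,B).$$
The functions $\phi$, $N$ and $I$ are symmetric. So $F(a,b)=\E\,\phi(\xi_a,\eta_b)$ satisfies
$$\partial_aF(a,b)=\E\big[(\lambda N-\delta I)(\xi_a,\eta_b)\big],\qquad\partial_bF(a,b)=\E\big[(\lambda'N-\delta'I)(\xi_a,\eta_b)\big].$$
These derivatives are continuous in $(a,b)$ by dominated convergence, since $N(A,B)\le2d|A|$ and the processes almost surely do not jump at a given time. Therefore
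$$F(t,0)-F(0,t)=\int_0^t(\partial_aF-\partial_bF)(s,t-s)\,ds .$$
As $F(t,0)=G_{\lambda,\delta}(x,t)$ and $F(0,t)=G_{\lambda',\delta'}(x,t)$, this is~\eqref{eq:interp}. When the rates are equal, $\partial_aF=\partial_bF$, which gives~\eqref{eq:meet}.

As $(\lambda',\delta')\to(\lambda,\delta)$, the processes started from $\{x\}$ with these two pairs of rates can be coupled so that they agree on $[0,t]$ with probability tending to $1$. Thus~\eqref{eq:russo} follows from~\eqref{eq:interp} and dominated convergence.
\end{proof}

\section{Upper bounds}

In this section the infection rate is $1$. We fix $\delta_0=1/\lambda_0\in(0,1/\lambda_c)$, and we denote by $\rho>0$ the survival probability of the process with rates $(1,\delta_0)$ started from one site. Our goal is to find $K=K(d,\delta_0)<+\infty$ such that
\begin{equation}\label{eq:upper}
\forall\,0\le\delta\le\delta'\le\delta_0\quad\forall x\in\Rd\qquad\nu_{\delta'}(x)-\nu_\delta(x)\le\frac{2K}{\rho^2}\,(\delta'-\delta)\,\nu_{\delta'}(x).
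\end{equation}

We first show that two independent processes started from the same site have a positive probability of overlapping at all large times.

\begin{lemma}\label{lem:overlap}
Let $\xi^0$ and $\eta^0$ be independent contact processes with rates $(1,\delta_0)$, both started from $\{0\}$. There exists $T\in(0,+\infty)$ such that
$$\P\big(\forall u\ge T\quad|\xi^0_u\cap\eta^0_u|\ge2\big)\ge\rho^2/2 .$$
\end{lemma}

\begin{proof}
We build $\xi$ and $\eta$ from two independent graphical constructions. Take $\gamma$ from~\eqref{eq:ext} and set $q=1-e^{-\gamma}$. Let $\omega$ and $\omega'$ be random subsets of $\Zd$, independent of each other and of the graphical constructions, that contain each site independently with probability $q$. By~\eqref{eq:dual} and~\eqref{eq:ext}, for every finite set $A$ and every integer $n\ge0$,
\begin{equation}\label{eq:void}
\P(\xi_n^{\Zd}\cap A=\varnothing)=\P(\tau^A\le n)\le e^{-\gamma|A|}=\P(\omega\cap A=\varnothing),
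\end{equation}
and the same holds for $\eta$ and $\omega'$.

Let $V_n$ be the set of sites that carry no mark during $[n,n+1]$ in either construction. It contains each site independently with probability $p=e^{-2\delta_0}$, and it is independent of $(\xi_n^{\Zd},\eta_n^{\Zd})$. Let $Q$ be a finite set. We apply~\eqref{eq:void} twice, each time conditionally on the other sets:
\begin{align*}
\P(\xi_n^{\Zd}\cap\eta_n^{\Zd}\cap V_n\cap Q=\varnothing)&\le\P(\omega\cap\eta_n^{\Zd}\cap V_n\cap Q=\varnothing)\\
&\le\P(\omega\cap\omega'\cap V_n\cap Q=\varnothing)=(1-pq^2)^{|Q|}.
\end{align*}
Take for $Q$ the two disjoint sets $Q_n^{\pm}=\{\pm ke_1:\ 1\le k\le\sqrt n\}$. By the Borel--Cantelli lemma, almost surely, for all large $n$, each of $Q_n^+$ and $Q_n^-$ contains a site that belongs to $\xi_u^{\Zd}\cap\eta_u^{\Zd}$ for all $u\in[n,n+1]$.

With probability $\rho^2$, both $\xi^0$ and $\eta^0$ survive. Almost surely on this event, the first inclusion in~\eqref{eq:shape} shows that, for large $n$, these two sites also belong to $\xi_u^0\cap\eta_u^0$. Hence $|\xi_u^0\cap\eta_u^0|\ge2$ for all large $u$ with probability $\rho^2$, and it remains to choose $T$ large.
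\end{proof}

We now set $K=2T/\rho^2$.

\begin{lemma}\label{lem:single}
Let $\delta,\delta'\in[0,\delta_0]$. Let $\xi$ and $\eta$ be independent contact processes with rates $(1,\delta)$ and $(1,\delta')$, started from arbitrary finite sets. Then
$$\int_0^{+\infty}\P(|\xi_u\cap\eta_u|=1)\,du\le K .$$
\end{lemma}

\begin{proof}
Let $U=\{u\ge0:\ |\xi_u\cap\eta_u|=1\}$. Define stopping times for the Markov process $(\xi_u,\eta_u)_{u\ge0}$ by
$$\sigma_1=\inf U,\qquad\sigma_{k+1}=\inf\big(U\cap[\sigma_k+T,+\infty)\big),$$
with $\inf\varnothing=+\infty$. If $\sigma_k<+\infty$, the two processes share a site $z$ at time $\sigma_k$. By the strong Markov property and monotonicity, from then on they dominate two independent processes with rates $(1,\delta_0)$ started from $\{z\}$. Lemma~\ref{lem:overlap} gives
$$\P(\sigma_{k+1}<+\infty)\le(1-\rho^2/2)\,\P(\sigma_k<+\infty).$$
The set $U$ is covered by the intervals $[\sigma_k,\sigma_k+T)$ with $\sigma_k<+\infty$. Its expected Lebesgue measure is therefore at most $T\sum_{k\ge1}\P(\sigma_k<+\infty)\le2T/\rho^2$.
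\end{proof}

The following estimate is the main step. It is uniform in the site $x$ and linear in the time horizon $R$.

\begin{lemma}\label{lem:main}
For $0\le\delta\le\delta'\le\delta_0$, $x\in\Zd$ and $R>0$,
$$\int_0^R\big(G_{1,\delta}(x,t)-G_{1,\delta'}(x,t)\big)\,dt\le2KR\,(\delta'-\delta).$$
\end{lemma}

\begin{proof}
Take $\xi$ and $\eta$ as in Lemma~\ref{lem:interp}, with $\lambda=\lambda'=1$. By~\eqref{eq:interp}, the left-hand side equals $(\delta'-\delta)J$, where
$$J=\iint_{\{a,b\ge0,\ a+b\le R\}}\P(|\xi_a\cap\eta_b|=1)\,da\,db .$$
Set $r=a-b$ and $u=\min(a,b)$, so that $(a,b)=(r^++u,r^-+u)$ with $r^\pm=\max(\pm r,0)$. This change of variables preserves Lebesgue measure, and $|r|\le R$ on the domain of integration. Hence
$$J\le\int_{-R}^{R}\left(\int_0^{+\infty}\P\big(|\xi_{r^++u}\cap\eta_{r^-+u}|=1\big)\,du\right)dr .$$
Fix $r$. Conditionally on $(\xi_{r^+},\eta_{r^-})$, the processes $(\xi_{r^++u})_{u\ge0}$ and $(\eta_{r^-+u})_{u\ge0}$ are independent contact processes started from finite sets. By Lemma~\ref{lem:single}, the inner integral is at most $K$, so $J\le2KR$.
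\end{proof}

We can now prove~\eqref{eq:upper}. Let $x\in\Rd\setminus\{0\}$ and choose $x_n\in\Zd$ with $x_n/n\to x$. Lemma~\ref{lem:main} with $R=n\nu_{\delta'}(x)$ reads
$$\int_0^{\nu_{\delta'}(x)}\big(G_{1,\delta}(x_n,nt)-G_{1,\delta'}(x_n,nt)\big)\,dt\le2K(\delta'-\delta)\,\nu_{\delta'}(x).$$
The integrand is non-negative. By Lemma~\ref{lem:read}, its lower limit is at least $\rho^2$ whenever $\nu_\delta(x)<t<\nu_{\delta'}(x)$. Fatou's lemma gives~\eqref{eq:upper}.

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:shape} and~\ref{thm:norm}]
Let $\lambda_0\le\lambda\le\lambda'\le+\infty$, and put $\delta=1/\lambda'$ and $\delta'=1/\lambda$. By~\eqref{eq:upper} and Corollary~\ref{cor:rough},
$$\nu_{\delta'}(x)-\nu_\delta(x)\le C_1(\delta'-\delta)\|x\|_1,\qquad\text{where }C_1=2K\rho^{-2}\nu_{\delta_0}(e_1).$$
In view of~\eqref{eq:scale}, this is the upper bound of Theorem~\ref{thm:norm}.

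Suppose now that $\lambda'<+\infty$, and set $C_2=\nu_{\delta_0}(e_1)+\delta_0C_1$. Then
$$\mu_\lambda(x)-\mu_{\lambda'}(x)=(\delta'-\delta)\nu_{\delta'}(x)+\delta\big(\nu_{\delta'}(x)-\nu_\delta(x)\big)\le C_2\,\frac{\lambda'-\lambda}{\lambda\lambda'}\,\|x\|_1 .$$
Corollary~\ref{cor:rough} gives $\|x\|_1\le6d\lambda'\mu_{\lambda'}(x)$. Thus $\mu_\lambda\le(1+\epsilon)\mu_{\lambda'}$ with $\epsilon=6dC_2(\lambda'-\lambda)/\lambda$. The same corollary gives $\shape{\lambda}\subset6d\lambda[-1,1]^d$. Therefore
$$\shape{\lambda'}\subset(1+\epsilon)\shape{\lambda}=\shape{\lambda}+\epsilon\shape{\lambda}\subset\shape{\lambda}+36d^2C_2(\lambda'-\lambda)[-1,1]^d,$$
which is the second inclusion of Theorem~\ref{thm:shape}.
\end{proof}

\section{Lower bounds}

Set $\kappa=1/(12d)$. By~\eqref{eq:scale}, the two statements that remain to be proved are
\begin{equation}\label{eq:cube}
\forall\,\lambda_c<\lambda<\lambda'<+\infty\qquad\shape{\lambda}+(\lambda'-\lambda)[-1,1]^d\subset\shape{\lambda'},
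\end{equation}
and
\begin{equation}\label{eq:lower}
\forall\,0\le\delta<\delta'<1/\lambda_c\quad\forall x\in\Rd\qquad\nu_{\delta'}(x)-\nu_\delta(x)\ge\frac{\kappa^3}2(\delta'-\delta)\|x\|_1 .
\end{equation}

In dimension one, Durrett~\cite{D80} showed that an extra infection at the edge is worth at least a translation by one site. We use the same idea, in the form of differential inequalities for $G_{\lambda,\delta}$. For the recovery rate we add a local modification of the marks, as is usual for strict inequalities between time constants~\cite{BK}.

\begin{lemma}\label{lem:shift}
Let $x\in\Zd$, $t\ge0$ and $E\subset\{\pm e_1,\dots,\pm e_d\}$. Then
$$\partial_\lambda G_{\lambda,1}(x,t)\ge t\sum_{e\in E}\big(G_{\lambda,1}(x+e,t)-G_{\lambda,1}(x,t)\big).$$
\end{lemma}

\begin{proof}
For finite sets $A$ and $B$,
$$N(A,B)\ge\sum_{e\in E}\big(\phi(A,B+e)-\phi(A,B)\big).$$
Indeed, if $A$ meets $B$, the right-hand side is non-positive. Otherwise, each $e$ such that $A$ meets $B+e$ provides a pair $(y,z)\in A\times B$ with $y-z=e$, and these pairs are distinct. We insert this inequality in~\eqref{eq:russo}. Since $\eta+e$ is a contact process started from $\{x+e\}$, the result follows from~\eqref{eq:meet}.
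\end{proof}

\begin{lemma}\label{lem:modif}
Let $0\le\delta<1/\lambda_c$, $x\sim x'$ and $t\ge\kappa$. Then
$$-\partial_\delta G_{1,\delta}(x,t)\ge\frac\kappa2\,(t-\kappa)\,\big(G_{1,\delta}(x',t-\kappa)-G_{1,\delta}(x,t)\big)^+ .$$
\end{lemma}

\begin{proof}
Write $\dist$ for the $\ell^1$ distance between sets, equal to $+\infty$ if one of them is empty. We claim that, for finite sets $A$ and $B$,
\begin{equation}\label{eq:local}
\P(|\xi_\kappa^A\cap B|=1)\ge\frac\kappa2\Big(\1_{\{\dist(A,B)\le1\}}-\P(\xi_\kappa^A\cap B\ne\varnothing)\Big).
\end{equation}
We may assume that $\dist(A,B)\le1$. If $A$ meets $B$, choose $z\in A\cap B$ and let $W=\{z\}$. Otherwise, choose neighbors $y\in A$ and $z\in B$, and let $W=\{y,z\}$. In both cases $W\cap B=\{z\}$.

Let $L$ be the event that, during $[0,\kappa]$,
\begin{itemize}
\item there is no mark on the sites of $W$, nor on the edges with exactly one endpoint in $W$;
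\item if $W=\{y,z\}$, there is exactly one mark on the edge joining $y$ and $z$.
\end{itemize}
Since $\delta\le2d$, in both cases
$$\P(L)\ge\kappa e^{-(4d-1+2\delta)\kappa}\ge\kappa e^{-2/3}\ge\kappa/2 .$$
Let $D$ be the event that no open path avoiding $W$ joins $A\times\{0\}$ to $B\times\{\kappa\}$. It depends only on the sites outside $W$ and on the edges between them, so it is independent of $L$. It also contains $\{\xi_\kappa^A\cap B=\varnothing\}$. On $L$, no open path enters or leaves $W$ before time $\kappa$, and $z\in\xi_\kappa^A$. Hence $\xi_\kappa^A\cap B=\{z\}$ on $L\cap D$, which proves~\eqref{eq:local}.

Now take $\xi$ and $\eta$ as in Lemma~\ref{lem:interp}, both with rates $(1,\delta)$. For $s\in[\kappa,t]$, we apply the Markov property and~\eqref{eq:local} with $A=\xi_{s-\kappa}$ and $B=\eta_{t-s}$. Since $\1_{\{\dist(A,B)\le1\}}\ge\phi(A,B+x'-x)$, we obtain from~\eqref{eq:meet} that
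$$\E\,I(\xi_s,\eta_{t-s})\ge\frac\kappa2\big(G_{1,\delta}(x',t-\kappa)-G_{1,\delta}(x,t)\big).$$
The left-hand side is non-negative for all $s\in[0,t]$, so the lemma follows from~\eqref{eq:russo}.
\end{proof}

Both inequalities are integrated with the following comparison principle.

\begin{lemma}\label{lem:poisson}
Let $r,h>0$, let $m=(m_1,\dots,m_j)$ be a vector of non-negative integers, and set $\Lambda=\prod_{i=1}^j\{0,\dots,m_i\}$. Let $(g_k)_{k\in\Lambda}$ be differentiable functions from $[0,h]$ to $[0,1]$ such that
$$\forall k\in\Lambda\qquad g_k'\ge r\sum_{i:\,k_i<m_i}(g_{k+e_i}-g_k).$$
Then $g_0(h)\ge g_m(0)\prod_{i=1}^j\P(Z_{rh}\ge m_i)$, where $Z_a$ denotes a Poisson variable with mean $a$.
\end{lemma}

\begin{proof}
Let $X$ be the Markov chain on $\Lambda$, started from $0$, whose coordinates are independent Poisson processes with rate $r$, the $i$-th one being stopped at $m_i$. The right-hand side of the assumption is the generator of $X$ applied to $k\mapsto g_k$. Thus $s\mapsto\E\,g_{X_{h-s}}(s)$ has a non-negative derivative, and
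$$g_0(h)\ge\E\,g_{X_h}(0)\ge g_m(0)\,\P(X_h=m).$$
This is the announced bound.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:cube}]
Set $h=\lambda'-\lambda$. Let $x,y\in\Rd$ with $\mu_\lambda(x)<1$ and $\|y\|_\infty<h$, and choose $x_n,y_n\in\Zd$ with $x_n/n\to x$ and $y_n/n\to y$. For a given $n$, write $y_n=\sum_{i=1}^dm_if_i$, where $m_i\ge0$ and $f_i\in\{e_i,-e_i\}$. By Lemma~\ref{lem:shift}, the functions
$$g_k(s)=G_{\lambda+s,1}\Big(x_n+y_n-\sum_{i=1}^dk_if_i,\ n\Big)$$
satisfy the assumption of Lemma~\ref{lem:poisson} with $j=d$ and $r=n$. Hence
$$G_{\lambda',1}(x_n+y_n,n)\ge G_{\lambda,1}(x_n,n)\,\P\big(Z_{nh}\ge\|y_n\|_\infty\big)^d .$$
The last factor tends to $1$ by the law of large numbers, and $\liminf_nG_{\lambda,1}(x_n,n)>0$ by Lemma~\ref{lem:read}. So the left-hand side does not tend to $0$, and Lemma~\ref{lem:read} gives $\mu_{\lambda'}(x+y)\le1$. As $\shape{\lambda'}$ is closed, \eqref{eq:cube} follows.
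\end{proof}

\begin{proof}[Proof of~\eqref{eq:lower}]
By homogeneity, we may assume that $\|x\|_1=1$. Then $\nu_{\delta'}(x)\ge2\kappa$ by Corollary~\ref{cor:rough}. Set $h=\delta'-\delta$, and choose $\beta$ and $t$ such that
$$0<\beta<\kappa^2h/2\qquad\text{and}\qquad t>(1-\beta)\nu_{\delta'}(x).$$
Since $h\le2d$, we have $\beta<1/2$, and so $t>\kappa$.

Choose $x_n,x_n'\in\Zd$ with $x_n/n\to x$ and $x_n'/n\to(1-\beta)x$. Let $x_n=z_0\sim z_1\sim\dots\sim z_m=x_n'$ be a shortest lattice path, so that $m/n\to\beta$. For $0\le k\le m$ and $s\in[0,h]$, set
$$g_k(s)=G_{1,\delta'-s}\big(z_k,\ nt+(m-k)\kappa\big).$$
We have $g_m'\ge0$ by~\eqref{eq:russo}. For $k<m$, Lemma~\ref{lem:modif} gives
$$g_k'\ge\frac\kappa2\,nt\,(g_{k+1}-g_k)^+\ge\frac{n\kappa^2}2\,(g_{k+1}-g_k).$$
By Lemma~\ref{lem:poisson} with $j=1$,
$$G_{1,\delta}(x_n,nt+m\kappa)\ge G_{1,\delta'}(x_n',nt)\,\P\big(Z_{n\kappa^2h/2}\ge m\big).$$
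The last factor tends to $1$ by the choice of $\beta$, and $\liminf_nG_{1,\delta'}(x_n',nt)>0$ by the choice of $t$ and Lemma~\ref{lem:read}. Using Lemma~\ref{lem:read} again, we get $\nu_\delta(x)\le t+\beta\kappa$. Letting $t$ decrease to $(1-\beta)\nu_{\delta'}(x)$, we obtain
$$\nu_{\delta'}(x)-\nu_\delta(x)\ge\beta\big(\nu_{\delta'}(x)-\kappa\big)\ge\beta\kappa .$$
We finally let $\beta$ increase to $\kappa^2h/2$. This proves~\eqref{eq:lower}, and with it Theorems~\ref{thm:shape} and~\ref{thm:norm}.
\end{proof}

\end{document}
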